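\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\C\mathrm{l}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde{\imath}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
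\newtheorem{remark}[proposition]{Remark}

\title{Riemannian immersions and short maps as unbounded $KK$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Riemannian immersion $\imath:X\to Y$ of spin$^c$ manifolds, of any codimension and with $X$ closed, we associate unbounded $KK$-cycles with connection $(\imath_!^\eps,\nabla^\eps)$ that represent the shriek class. Their unbounded products with $D_Y$ represent $[X]=\imath_!\otimes[Y]$ and have a complete expansion in $\eps$. Without any subtraction, these products converge to $D_X$ in the norm resolvent sense, at the exact rate $\eps$. Eigenvalues converge at the rate $\eps^2$, and we compute the $\eps^2$-term from the second fundamental form and the ambient curvature. We deduce that $D_X$ admits such an asymptotic factorization along an arbitrary smooth map $X\to Y$ if and only if the map is $1$-Lipschitz.
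\end{abstract}

\maketitle

\section{Introduction}

Noncommutative geometry describes a Riemannian spin$^c$ manifold $X$ through its Dirac operator $D_X$, and one would like to describe maps between manifolds in the same language. For topological purposes this is achieved by the shriek class of Connes and Skandalis \cite{CS}. A smooth map $\varphi:X\to Y$ of spin$^c$ manifolds has a $KK$-class $\varphi_!$, composition of maps corresponds to the Kasparov product, and the fundamental classes satisfy
\begin{equation}\label{eq:fact}
[X]=\varphi_!\otimes[Y].
\end{equation}
This equation does not see the metrics. A metric version should consist of an unbounded representative $S$ of $\varphi_!$ and a connection $\nabla$ such that the unbounded product $S\otimes1+1\otimes_\nabla D_Y$ of \cite{KL,Mes} gives back the operator $D_X$.

For Riemannian submersions, Kaad and van Suijlekom \cite{KS} obtained such a formula up to a curvature term. For immersions, van Suijlekom and Verhoeven first treated spheres in Euclidean space \cite{SV1}, and then oriented embeddings of even-dimensional manifolds in codimension one \cite{SV2}. Their cycles live on a tube of radius $\eps$. The product has the form $\frac1\eps T+D_X+\OO(\eps)$ on $C^1$ sections, so that $D_X$ remains when the divergent term is subtracted. They leave two problems open. The first is to treat higher codimension. The second is to replace their potential $f$, a tangent function, by any $f$ for which $f^2\pm f'$ are bounded below.

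Our first result settles both. We construct cycles $\imath_!^\eps$ for every Riemannian immersion of a closed spin$^c$ manifold into a complete one, with no condition on the dimensions, the normal bundle or self-intersections. The radial potential $f$ only has to tend to infinity at the edge of the tube with $\limsup|f'|/f^2<2$, and the constant $2$ is optimal. The product $D_\eps$ represents \eqref{eq:fact}, and both the expansion and the curvature formula of \cite{SV2} extend to this setting (Propositions \ref{prop:product} and \ref{prop:expansion}, Corollary \ref{cor:curvature}).

Our second result determines how $D_\eps$ itself, with nothing subtracted, approaches $D_X$. For an explicit isometry $J$ and $\zeta\notin\spec D_X$ we prove, in operator norm,
\begin{align}
(D_\eps-\zeta)^{-1}&=J(D_X-\zeta)^{-1}J^*+\OO(\eps),\label{eq:first}\\
J^*(D_\eps-\zeta)^{-1}J&=(D_X-\zeta)^{-1}-\kappa\eps^2(D_X-\zeta)^{-1}W(D_X-\zeta)^{-1}+\OO(\eps^3)\label{eq:second}
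\end{align}
(Propositions \ref{prop:resolvent} and \ref{prop:second}). The number $\kappa>0$ depends only on $f$ and the codimension. The first-order operator $W$ is independent of $f$ and is given in \eqref{eq:W} in terms of the second fundamental form and the curvature of $Y$. It yields the eigenvalues of $D_\eps$ up to $\OO(\eps^3)$. These statements strengthen those of \cite{SV2} already in codimension one.

Our third result identifies the maps for which \eqref{eq:fact} has a metric version of this kind. For an arbitrary smooth map $\varphi$, the operator $D_X$ is a norm resolvent limit of products with $D_Y$ of representatives of $\varphi_!$ concentrating on the graph of $\varphi$ if and only if $\varphi$ is \emph{short}, that is, $\|d\varphi\|\le1$ (Proposition \ref{prop:short}). No condition on the rank of $d\varphi$ is needed.

Several of the methods have a history outside $KK$-theory. The normal operator $T$ is a Witten deformation \cite{Wit}. The mechanism behind \eqref{eq:first}, a splitting along the kernel of the normal operator, is that of Bismut and Lebeau \cite{BL} and Bismut and Zhang \cite{BZ}; see also \cite{Mar}. They localize $D+tV$ on the zero set of a smooth potential $V$ as $t\to\infty$, whereas our potential is singular on the boundary of a shrinking tube. Eigenvalue asymptotics for a different tube problem, with infinite mass boundary conditions around a planar loop, are in \cite{Ker}. Essential self-adjointness for potentials that blow up on the boundary of a Euclidean domain is studied in \cite{NNO}. We know of no earlier version of \eqref{eq:second} or of the characterization of short maps.

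Section \ref{sec:geometry} expresses the ambient Dirac operator on the normal bundle. In Section \ref{sec:modules} we define the cycles and compute their products, and Section \ref{sec:analysis} shows that these are Kasparov products. Section \ref{sec:recover} contains the asymptotics, and Section \ref{sec:short} passes from immersions to general maps.

\section{Geometric preliminaries}\label{sec:geometry}

In this section we fix conventions, introduce the bundle on which our cycles are built, and write the Dirac operator of $Y$ in Fermi coordinates.

Until Section \ref{sec:short}, $\imath:X\to Y$ is an isometric immersion of spin$^c$ manifolds, where $X$ is closed of dimension $n\geq1$ and $Y$ is complete of dimension $m=n+k$, $k\ge1$. Let $\pi:N\to X$ be the normal bundle, $\nabla^N$ its connection and $\II$ the second fundamental form. Put $H=\Tr\II$ and $\langle A_vu,u'\rangle=\langle\II(u,u'),v\rangle$. In local orthonormal frames, the indices $i,j,l$ refer to $TX$, the indices $\alpha,\beta$ to $N$, and $\mu,\nu$ to both. Repeated indices are summed. The components of $w\in TX\oplus N$ are $w^\top$ and $w^\perp$. The curvature of $Y$ is $R(w,w')=[\nabla_w,\nabla_{w'}]-\nabla_{[w,w']}$.

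To treat all parities together we use multigraded spinors, as in \cite{HR}. Tensor products are graded, and Clifford multiplication is skew-adjoint with $c(w)^2=-|w|^2$. We write $c_\mu=c(e_\mu)$. The spinor bundle $\Sigma_Y$ is graded of rank $2^m$ and has a parallel left action of $\Cl_m$, whose odd self-adjoint generators anticommute with $c$. Its curvature is
$$
R^\Sigma(w,w')=\tfrac14\langle R(w,w')e_\mu,e_\nu\rangle c_\mu c_\nu+\tfrac12\Omega(w,w'),
$$
where $\Omega$ is an imaginary two-form, which vanishes in the spin case. The same conventions apply to $X$. Setting
$$
\fA=C(X)\otimes\Cl_n,\qquad \fB=C_0(Y)\otimes\Cl_m,
$$
the Dirac operators $D_X$ and $D_Y$ represent $[X]\in KK(\fA,\C)$ and $[Y]\in KK(\fB,\C)$.

By the spinorial Gauss formula \cite{Bar}, the connection
\begin{equation}\label{eq:gauss}
\nabla^0_u=\nabla^{\Sigma_Y}_u-\tfrac12c_j\,c(\II(u,e_j))
\end{equation}
on $\imath^*\Sigma_Y$ is a Clifford connection for $\nabla^X\oplus\nabla^N$. A second Clifford module over $TX\oplus N$ is $M=\Sigma_X\otimes\bigwedge N_\C$, with the product connection $\nabla^M$ and
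$$
c(u)=c(u)\otimes1,\qquad c(v)=1\otimes(v\wedge-\,\iota_v)\qquad(u\in TX,\ v\in N).
$$
It also carries the odd self-adjoint operators $b(v)=1\otimes(v\wedge+\,\iota_v)$. They satisfy $b(v)^2=|v|^2$ and anticommute with $c$ and with the generators of $\Cl_n$.

\begin{lemma}\label{lem:F}
Let $F\to X$ be the bundle of linear maps $\imath^*\Sigma_Y\to M$ that graded commute with $c$. With the inner product $\xi^*\eta$, it is a bundle of right Hilbert $\Cl_m$-modules, locally generated by one even unitary section. The connection $\nabla^F\xi=\nabla^M\circ\xi-\xi\circ\nabla^0$ is metric, and evaluation
$$
F\otimes_{\Cl_m}\imath^*\Sigma_Y\longrightarrow M
$$
is a unitary isomorphism of Clifford modules taking $\nabla^F\otimes1+1\otimes\nabla^0$ to $\nabla^M$.
\end{lemma}
\begin{proof}
Locally, the generators of $\Cl_n$ and the $b(e_\alpha)$ define an action of $\Cl_m$ on $M$. Then $M$ and $\imath^*\Sigma_Y$ are both irreducible graded modules over $\Cl(\imath^*TY)\otimes\Cl_m$. There are two such modules, and changing the sign of one $e_\alpha$ interchanges them. Hence $F$ has an even unitary local section $\xi_0$. The graded commutant of $c$ on $\Sigma_Y$ is $\Cl_m$, so locally $F=\xi_0\Cl_m$, and evaluation is unitary. Both connections are metric and make $c$ parallel, which gives the remaining claims.
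\end{proof}

The algebra $\Cl_n$ and the operators $b(v)$ act on $F$ by composition on the left. Thus $F$ is the normal spinor module that defines the Thom class for the $K$-orientation of $\imath$.

Let $\ti(v)=\exp(v)$ for $v\in N$, and let $N_\eps=\{|v|<\eps\}$. Fix $\eps_0>0$ such that $\ti$ is a local diffeomorphism on $N_{\eps_0}$. For $v\in N_x$ we identify $T_vN$ with $T_xX\oplus N_x$ using $\nabla^N$. Let $\tau_t$ be parallel transport along $\gamma(t)=\exp(tv)$, and put
$$
\Theta_v=\tau_1^{-1}\circ d\ti_v,\qquad E_\mu=\Theta_v^{-1}e_\mu,\qquad \Lambda=(\det\Theta_v)^{-1}.
$$
The metric $\ti^*g_Y$ has orthonormal frame $E_\mu$ and volume $\Lambda^{-1}dx\,dv$. In this metric $r=|v|$ satisfies $|dr|=1$, by the generalized Gauss lemma \cite{Gray}.

\begin{lemma}\label{lem:fermi}
As $v\to0$,
\begin{gather*}
E_i=e_i+A_ve_i+A_v^2e_i+\tfrac12R(e_i,v)v+\OO(|v|^3),\\
E_\alpha=e_\alpha+\OO(|v|^2),\qquad \Lambda=1+\langle H,v\rangle+\OO(|v|^2).
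\end{gather*}
\end{lemma}
\begin{proof}
We have $d\ti_v(w)=\mathsf j_w(1)$, where $\mathsf j_w$ is the Jacobi field along $\gamma$ with
\begin{equation}\label{eq:jacobi}
\mathsf j_w(0)=w^\top,\qquad \mathsf j_w'(0)=w^\perp-A_vw^\top,\qquad \mathsf j_w''=-R(\mathsf j_w,\dot\gamma)\dot\gamma .
\end{equation}
So $\Theta_ve_i=e_i-A_ve_i-\frac12R(e_i,v)v+\OO(|v|^3)$ and $\Theta_ve_\alpha=e_\alpha+\OO(|v|^2)$. Now take the inverse and the determinant.
\end{proof}

Let $D_F$ be the Dirac operator of $(N_{\eps_0},\ti^*g_Y)$ on the twisted spinor bundle $\pi^*F\otimes_{\Cl_m}\ti^*\Sigma_Y$, and set
$$
L=\Lambda^{-1/2}D_F\Lambda^{1/2}.
$$
This operator is elliptic, and symmetric for the measure $dx\,dv$. We identify the twisted bundle with $\pi^*M$ by $\tau_1$ and Lemma \ref{lem:F}, and write $\nabla=\pi^*\nabla^M$.

\begin{lemma}\label{lem:L}
We have $L=c_\mu\big(\nabla_{E_\mu}+\Gamma(E_\mu)+\frac12E_\mu(\log\Lambda)\big)$, where
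\begin{equation}\label{eq:Gamma}
\Gamma(w)=\tfrac12c_j\,c(\II(w^\top,e_j))+\int_0^1\tau_t^{-1}R^\Sigma(\dot\gamma(t),\mathsf j_w(t))\tau_t\,dt
\end{equation}
is an even element of the Clifford algebra, acting on $M$ through $c$.
\end{lemma}
\begin{proof}
Take a curve $v(s)$ in $N$ with velocity $w$, and a spinor $\sigma(t,s)$ along $\exp(tv(s))$ that is parallel in $t$. Then $\nabla_t\nabla_s\sigma=R^\Sigma(\dot\gamma,\mathsf j_w)\sigma$. Integrating over $t$ and using \eqref{eq:gauss} at $t=0$ shows that $\ti^*\nabla^{\Sigma_Y}$ corresponds to $\pi^*\nabla^0+\Gamma$. The twisted connection is therefore $\nabla+\Gamma$. Clifford multiplication by $E_\mu$ corresponds to $c_\mu$, and conjugation by $\Lambda^{1/2}$ gives the last term.
\end{proof}

\section{Immersion modules in arbitrary codimension}\label{sec:modules}

We now define the cycles $\imath_!^\eps$ and their connections, and compute the product with $D_Y$. The weight $\Lambda$ and the corresponding term in the connection are taken from \cite{SV2}.

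\begin{definition}\label{def:profile}
A \emph{profile} is an odd smooth function $f:(-1,1)\to\R$ with
$$
\lim_{r\uparrow1}f(r)=+\infty,\qquad \limsup_{r\uparrow1}\frac{|f'(r)|}{f(r)^2}<2 .
$$
\end{definition}

Fix a profile $f$ and $0<\eps<\eps_0$. Put $f_\eps(r)=\eps^{-1}f(r/\eps)$ and
$$
V_\eps(v)=f_\eps(|v|)\,b(v/|v|).
$$
This is smooth on $N_\eps$ because $f$ is odd. On $\E^\infty=\Gamma_c^\infty(N_\eps,\pi^*F)$, functions on $X$ act from the left through $\pi$ and functions on $Y$ act from the right through $\ti$. Let $\E$ be the Hilbert $\fA$-$\fB$-bimodule obtained by completing in the inner product
$$
\langle\xi,\eta\rangle(y)=\sum_{\ti(v)=y}\Lambda(v)\,\xi(v)^*\eta(v).
$$
Let $S$ be the closure of multiplication by $V_\eps$.

\begin{proposition}\label{prop:cycle}
The pair $\imath_!^\eps=(\E,S)$ is an unbounded $KK$-cycle representing $\imath_!\in KK(\fA,\fB)$.
\end{proposition}
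\begin{proof}
The operator $V_\eps$ is symmetric and $V_\eps\pm i$ are bijections of $\E^\infty$, so $S$ is self-adjoint and regular. It is odd and graded commutes with $\fA$.

Let $\chi\in C_c^\infty(N_\eps)$ be real, with support in an open set on which $\ti$ is injective and $\pi^*F$ has a unitary section $\xi_0$. Multiplication by $\chi^2$ is the rank one operator associated with $\chi\Lambda^{-1/2}\xi_0$. By a partition of unity, all endomorphisms of $\pi^*F$ vanishing at infinity in $N_\eps$ act compactly. This applies to $(V_\eps\pm i)^{-1}$.

The class $\imath_!$ of \cite{CS} is the product of the Thom class of $N\cong N_\eps$ with the class of the \'etale map $\ti$. Multiplication by $\Lambda^{1/2}$ identifies $\E$ with the module of this product. The Thom operator and $S(1+S^2)^{-1/2}$ both approach $b(v/|v|)$ at infinity in $N_\eps$, so they differ by a compact operator.
\end{proof}

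The sign of the Thom class is the one for which \eqref{eq:fact} holds; Corollary \ref{cor:class} checks this directly.

Since $T^*N_\eps\cong\ti^*T^*Y$, the formula
$$
\nabla^\eps=\pi^*\nabla^F+\tfrac12\,d\log\Lambda
$$
defines a metric connection $\E^\infty\to\E^\infty\otimes_{C^\infty(Y)}\Omega^1(Y)$. For homogeneous $\xi\in\E^\infty$ and $\sigma\in\Gamma^\infty_c(\Sigma_Y)$ we have, in a local frame of $Y$,
\begin{equation}\label{eq:lift}
(1\otimes_{\nabla^\eps}D_Y)(\xi\otimes\sigma)=(-1)^{|\xi|}\big(\xi\otimes D_Y\sigma+\nabla^\eps_{e_\mu}\xi\otimes c_\mu\sigma\big).
\end{equation}

\begin{lemma}\label{lem:product}
The map $\xi\otimes\sigma\mapsto\xi\otimes\ti^*\sigma$ extends to a unitary
$$
\E\otimes_\fB L^2(\Sigma_Y)\to L^2(N_\eps,\pi^*M;dx\,dv).
$$
It takes the algebraic tensor product of $\E^\infty$ and $\Gamma^\infty_c(\Sigma_Y)$ onto $\Gamma_c^\infty(N_\eps,\pi^*M)$, and it takes $S\otimes1+1\otimes_{\nabla^\eps}D_Y$ to $L+V_\eps$.
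\end{lemma}
\begin{proof}
The map is isometric because $\Lambda\,\ti^*(dy)=dx\,dv$. The claim about its range follows from a partition of unity as in the previous proof. By the Leibniz rule, \eqref{eq:lift} becomes $D_F+\frac12c(d\log\Lambda)=L$.
\end{proof}

\begin{remark}
Take an oriented embedding with $k=1$ and $n$ even, give $X$ the induced spin$^c$ structure and connection, and let $f(r)=\frac\pi2\tan\frac{\pi r}2$. Then $F$ is trivial and flat. We recover the cycle and connection of \cite{SV2}, up to sign conventions and the Morita equivalence of $\Cl_n$ with $\C$.
\end{remark}

Let $R^F$ be the curvature of $\nabla^F$. We define the \emph{curvature operator} of $(\imath_!^\eps,\nabla^\eps)$ by
$$
\mathcal R_\eps=\tfrac12c_\mu c_\nu\,R^F(E_\mu^\top,E_\nu^\top)+\big(\tfrac12c(d\log\Lambda)\big)^2 .
$$
The first summand is the Clifford contraction of the two-form $(\nabla^\eps)^2$. The second is the expression obtained in \cite{SV2} from the formalism of \cite{MRS}. A scalar term of this kind depends on how the connection is lifted to universal forms, so we adopt it as part of the definition.

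\begin{corollary}\label{cor:curvature}
In operator norm, $\mathcal R_\eps=-\frac14|H|^2+\frac12c_ic_jR^F(e_i,e_j)+\OO(\eps)$. Moreover,
$$
R^F=-\tfrac14\langle R^Ne_\alpha,e_\beta\rangle\,b(e_\alpha)b(e_\beta)+\tfrac12(\Omega_X-\imath^*\Omega),
$$
where $R^N$ is the normal curvature and $\Omega_X$ is the analogue of $\Omega$ on $X$.
\end{corollary}
\begin{proof}
The first formula follows from Lemma \ref{lem:fermi}. The curvature of $\bigwedge N$ is $\frac14\langle R^Ne_\alpha,e_\beta\rangle(c_\alpha c_\beta-b(e_\alpha)b(e_\beta))$. Subtracting the curvature of $\nabla^0$ from that of $\nabla^M$ gives the second.
\end{proof}

\section{Analysis of the product operator}\label{sec:analysis}

In this section we show that $L+V_\eps$ is essentially self-adjoint and represents the Kasparov product. We isolate a general criterion, in the spirit of \cite{NNO}, which also determines the domain. It requires no regularity of the boundary, and this will matter in Section \ref{sec:short}.

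\begin{lemma}\label{lem:sa}
Let $L$ be a symmetric elliptic first-order differential operator on a Riemannian manifold, and let $U$ be a relatively compact open subset. Let $V$ be a smooth self-adjoint endomorphism over $U$ with $1+V^2=\rho^2$ for a proper function $\rho:U\to[1,\infty)$. Suppose that $LV+VL$ has order zero and that, pointwise,
$$
|d\rho|\le C\rho^2,\qquad |LV+VL|\le a\rho^2+C\quad\text{with }0\leq a<2 .
$$
Then $L+V$ is essentially self-adjoint on $\Gamma_c^\infty(U)$ and has compact resolvent. Its graph norm is equivalent to $\|\psi\|_{H^1}+\|\rho\psi\|$, and on its domain $\re\langle(L+V)\psi,V\psi\rangle\ge-\frac12(a+C)\|\psi\|^2$.
\end{lemma}
\begin{proof}
Put $L_t=L+tV$ for $t\ge1$. For $\psi\in\Gamma_c^\infty(U)$,
$$
\re\langle L_t\psi,V\psi\rangle=t\|V\psi\|^2+\tfrac12\langle(LV+VL)\psi,\psi\rangle\ge(t-\tfrac a2)\|V\psi\|^2-\tfrac12(a+C)\|\psi\|^2 .
$$
By the Cauchy--Schwarz inequality,
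\begin{equation}\label{eq:apriori}
(t-\tfrac a2)\|\rho\psi\|\le\|L_t\psi\|+C_t\|\psi\|,
\end{equation}
where $C_t$ depends only on $t,a,C$ and is locally bounded in $t$. Combine this with the elliptic estimate for $L$ on $\overline U$. The graph norm of $L_t$ is then equivalent to $\|\psi\|_{H^1}+\|\rho\psi\|$, locally uniformly in $t$. So the closures of all $L_t$ have the same domain $\DD$, which embeds compactly in $L^2$ by Rellich's theorem.

The operators $L_t\pm i:\DD\to L^2$ are bounded below and norm continuous in $t$. By the method of continuity, it suffices to prove that they are surjective for one $t$.

We first note that a smooth section $\eta$ with $\rho\eta\in L^2$ and $L_t\eta\in L^2$ lies in $\DD$. Indeed, take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$ and put $\chi_p=\chi(\rho/p)$. Then $\chi_p$ has compact support, $|d\chi_p|\le C'\rho$ uniformly in $p$, and $d\chi_p=0$ where $\rho<p$. By dominated convergence, $\chi_p\eta\to\eta$ in the graph norm.

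Now let $\psi\in L^2$ solve $L_t\psi=\pm i\psi$ weakly. It is smooth by ellipticity. For $\delta>0$, the function $\theta=(1+\delta\rho)^{-1}$ satisfies
$$
|d\theta|\le C\delta\rho^2\theta^2\le C\rho\theta\le C/\delta .
$$
Hence $\theta\psi\in\DD$, and \eqref{eq:apriori} gives
$$
(t-\tfrac a2)\|\rho\theta\psi\|\le C''\|\rho\theta\psi\|+(1+C_t)\|\psi\|,
$$
with $C''$ independent of $t$ and $\delta$. Fix $t>C''+1$ and let $\delta\to0$. We get $\rho\psi\in L^2$, so $\psi\in\DD$, and symmetry forces $\psi=0$. Thus $L_t\pm i$ are surjective.
\end{proof}

We use Kucerovsky's criterion \cite[Theorem 13]{Kuc} in the following form. An unbounded cycle $(\E_1\otimes\E_2,D)$ represents the product of $(\E_1,D_1)$ and $(\E_2,D_2)$ provided that:
\begin{enumerate}
\item for homogeneous $\xi$ in a dense subspace of $\E_1$, the map $T_\xi:\sigma\mapsto\xi\otimes\sigma$ sends $\dom D_2$ into $\dom D$, and $DT_\xi-(-1)^{|\xi|}T_\xi D_2$ extends to an adjointable operator;
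\item $\dom D\subset\dom(D_1\otimes1)$;
\item $\langle D\psi,(D_1\otimes1)\psi\rangle+\langle(D_1\otimes1)\psi,D\psi\rangle\ge-C\langle\psi,\psi\rangle$ on $\dom D$.
\end{enumerate}

\begin{proposition}\label{prop:product}
For $0<\eps<\eps_0$ the operator $S\otimes1+1\otimes_{\nabla^\eps}D_Y$ is essentially self-adjoint. Its closure defines a spectral triple for $\fA$ that represents $\imath_!\otimes[Y]$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:sa} on $U=N_\eps$ with $\rho^2=1+f_\eps(r)^2$. The endomorphism $V_\eps$ anticommutes with $c_\mu$ and commutes with $\Gamma$. Therefore
\begin{equation}\label{eq:anti}
LV_\eps+V_\eps L=c_\mu\nabla_{E_\mu}V_\eps=f_\eps'(r)\,c(dr)\,b(v/r)+f_\eps(r)\,c_\mu\nabla_{E_\mu}b(v/r).
\end{equation}
This is bounded for $r\le\eps/2$. For $r\geq\eps/2$ its norm is at most $|f_\eps'|+C|f_\eps|$, since $|dr|=1$. Also $|d\rho|\le|f_\eps'|$. The ratio $|f'|/f^2$ is invariant under our rescaling, so the hypotheses of the lemma hold.

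For $a\in C^\infty(X)$, the commutator $[L+V_\eps,a]=c(d\pi^*a)$ is bounded, and $\Cl_n$ graded commutes with $L+V_\eps$. So we have a spectral triple. For $\xi\in\E^\infty$, the operator in (1) is given on the core $\Gamma_c^\infty(\Sigma_Y)$ by $\ti^*$ followed by a compactly supported bundle map, so it is bounded. Conditions (2) and (3) are part of Lemma \ref{lem:sa}.
\end{proof}

\section{Recovering the immersed manifold from the product}\label{sec:recover}

We first identify the kernel of the normal operator, then expand the product in $\eps$, and finally turn to resolvents and eigenvalues. To compare different radii we work on $\HH=L^2(N_1,\pi^*M)$, and put
$$
(U_\eps\psi)(z)=\eps^{k/2}\psi(\eps z),\qquad D_\eps=U_\eps(L+V_\eps)U_\eps^* .
$$

On differential forms on the unit ball of $\R^k$, consider
$$
T=c_\alpha\partial_\alpha+f(|z|)\,b(z/|z|)=d_h+d_h^*,\qquad d_h=e^{-h}de^{h},\qquad h(z)=\int_0^{|z|}f(r)\,dr .
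$$
Since $f$ is bounded below on $[0,1)$, the function $e^{-h}$ is bounded. Let $\Psi=e^{-h}/\|e^{-h}\|_{L^2}$.

\begin{lemma}\label{lem:T}
The operator $T$ is essentially self-adjoint on compactly supported smooth forms, has compact resolvent and commutes with $O(k)$. Its kernel is $\C\Psi$. In particular $T$ represents $1\in KK(\C,\C)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:sa} applies as in \eqref{eq:anti}, and invariance is clear. As $\Psi\in L^2$ solves $T\Psi=0$, it lies in the kernel of $T^*=\overline T$.

Let $\eta\in\ker\overline T$, and choose compactly supported smooth $\eta_q\to\eta$ with $T\eta_q\to0$. From $\|T\eta_q\|^2=\|d_h\eta_q\|^2+\|d_h^*\eta_q\|^2$ we get $d_h\eta_q\to0$ and $d_h^*\eta_q\to0$. We may therefore assume that $\eta$ has pure degree $p$. The form $e^h\eta$ is smooth and closed. If $p=0$, it is constant.

If $p\ge1$, the Poincar\'e lemma gives $\eta=d_h\vartheta$, where
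$$
\vartheta(z)=\int_0^1t^{p-1}e^{h(tz)-h(z)}\,\iota_z\eta(tz)\,dt .
$$
The exponent is bounded above, because $f$ is bounded below on $[0,1)$. The $L^2$-norm of $z\mapsto\eta(tz)$ is bounded uniformly in $t$: by smoothness of $\eta$ for $t\le\frac12$, and by a change of variables for $t\ge\frac12$. So $\vartheta\in L^2$, and
$$
\|\eta\|^2=\lim_q\langle d_h\vartheta,\eta_q\rangle=\lim_q\langle\vartheta,d_h^*\eta_q\rangle=0.\qedhere
$$
\end{proof}

\begin{remark}
If $|f|\to\infty$ and $f^2\pm f'$ are bounded below, then $\limsup|f'|/f^2\le1$. So the condition proposed in \cite[Section 6]{SV2} does imply self-adjointness, and for $k=1$ Lemma \ref{lem:sa} gives this without assuming that $f$ is odd. The condition $|f|\to\infty$ is needed in any case for $S$ to have compact resolvent.

The constant $2$ in Definition \ref{def:profile} cannot be increased. Let $k=1$ and $f(r)=\lambda/(1-r)$ near $r=1$, with $0<\lambda<\frac12$, so that $f'/f^2=1/\lambda$. Then $e^hdz$ is square integrable and lies in $\ker T^*$. The argument above shows that it is not in $\ker\overline T$. Hence $T$ is not essentially self-adjoint.
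\end{remark}

By invariance, $T$ acts fibrewise on $\HH$. Define also
$$
D_\top=c_i\nabla_{e_i},\qquad J:L^2(\Sigma_X)\to\HH,\quad Js=\Psi\,\pi^*s\otimes1,\qquad P=JJ^*,
$$
where $e_i$ is lifted horizontally. The map $J$ is an even $\fA$-linear isometry onto $\ker T$. The operator $D_\top$ is $D_X$ coupled, through $\nabla^N$, to the bundle of $L^2$-forms on the normal balls. It equals $D_X\otimes1$ if $N$ has a parallel frame. In all cases $D_\top J=JD_X$, because $\Psi$ is radial.

\begin{proposition}\label{prop:expansion}
We have
$$
D_\eps=\frac1\eps T+D_\top+B_\eps,
$$
where $B_\eps$ is a symmetric first-order differential operator whose coefficients are smooth on $[0,\eps_0)\times\overline{N_1}$ and vanish at $\eps=0$. Hence, for every $p$,
$$
B_\eps=\eps B^{(1)}+\dots+\eps^pB^{(p)}+\OO(\eps^{p+1})
$$
in the norm of operators $H^1\to L^2$. For $a\in C^\infty(X)$ we have $[B^{(1)},a]=c(A_z\grad a)$, so $B^{(1)}$ determines $\II$.
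\end{proposition}
\begin{proof}
By Lemma \ref{lem:L},
\begin{equation}\label{eq:scaled}
D_\eps=c_\mu\Big(\nabla_{E_\mu^\top}+\frac1\eps\nabla_{E_\mu^\perp}+\Gamma(E_\mu)+\tfrac12E_\mu(\log\Lambda)\Big)+\frac1\eps f(|z|)\,b(z/|z|),
\end{equation}
with the coefficients in brackets evaluated at $v=\eps z$. By Lemma \ref{lem:fermi}, both $E_\mu^\top-e_\mu^\top$ and $\eps^{-1}(E_\mu^\perp-e_\mu^\perp)$ are smooth in $(\eps,z)$ and vanish at $\eps=0$. At $\eps=0$ the last two terms in the brackets contribute
$$
\tfrac12c_ic_j\,c(\II(e_i,e_j))+\tfrac12c(H)=0 .
$$
Finally, $[D_\eps,a]=c_\mu E_\mu^\top(a)=c(\grad a+\eps A_z\grad a)+\OO(\eps^2)$.
\end{proof}

Put $D_\eps^0=\frac1\eps T+D_\top$. Lemma \ref{lem:sa} applies to this operator too. Thus $D_\eps^0$ and $D_\eps$ are self-adjoint on the same domain $\DD$, the completion of $\Gamma_c^\infty(N_1,\pi^*M)$ in $\|\psi\|_{H^1}+\|f\psi\|$.

\begin{lemma}\label{lem:model}
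The projection $P$ reduces $D^0_\eps$, and $D_\eps^0J=JD_X$. There are $C,\delta_T>0$ such that for $0<\eps\le1$ and $\psi\in\DD$,
$$
\|\psi\|_{H^1}\le C(\|D_\eps^0\psi\|+\|\psi\|),\qquad \|D_\eps^0\psi\|\ge\frac{\delta_T}\eps\|(1-P)\psi\| .
$$
\end{lemma}
\begin{proof}
For smooth $s$ we have $D^0_\eps Js=JD_Xs\in\HH$ pointwise, so $Js\in\DD$ by essential self-adjointness. Hence $J$ intertwines the resolvents of $D_X$ and $D_\eps^0$, which proves the first statement.

In a local frame of $N$, the operator $\nabla_{e_i}$ is $\nabla^{\Sigma_X}_{e_i}$ plus an infinitesimal rotation acting on forms on the ball. So it commutes with $T$, while $c_i$ anticommutes with $T$. On $\Gamma_c^\infty$ this gives
$$
\|D_\eps^0\psi\|^2=\eps^{-2}\|T\psi\|^2+\|D_\top\psi\|^2\ge\|D_1^0\psi\|^2 .
$$
The first estimate now follows from Lemma \ref{lem:sa} for $D_1^0$. The second follows from Lemma \ref{lem:T}, with $\delta_T$ the least positive eigenvalue of $|T|$. Both extend to $\DD$.
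\end{proof}

Fix a compact set $\mathcal K\subset\C\setminus\spec D_X$. For $\zeta\in\mathcal K$, write $Q_X$, $Q_\eps^0$ and $Q_\eps$ for $(D_X-\zeta)^{-1}$, $(D^0_\eps-\zeta)^{-1}$ and $(D_\eps-\zeta)^{-1}$. All estimates below are uniform in $\zeta\in\mathcal K$.

\begin{proposition}\label{prop:resolvent}
There is $C>0$ such that, for small $\eps$, the set $\mathcal K$ is disjoint from $\spec D_\eps$ and
$$
C^{-1}\eps\le\|Q_\eps-JQ_XJ^*\|\le C\eps .
$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:model}, $Q_\eps^0$ exists for small $\eps$, is uniformly bounded from $\HH$ to $H^1$, and satisfies
\begin{equation}\label{eq:Q0}
Q_\eps^0=JQ_XJ^*+Q_\eps^0(1-P),\qquad\|Q_\eps^0(1-P)\|=\OO(\eps).
\end{equation}
Proposition \ref{prop:expansion} gives $\|B_\eps Q_\eps^0\|=\OO(\eps)$. Therefore
\begin{equation}\label{eq:neumann}
Q_\eps=Q_\eps^0\sum_{p\ge0}(-B_\eps Q_\eps^0)^p,
\end{equation}
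which proves the upper bound. For the lower bound, fix $0\ne\psi\in\Gamma_c^\infty$ with $P\psi=0$. Then $\|(D_\eps-\zeta)\psi\|=\OO(1/\eps)$, whereas $(1-P)(Q_\eps-JQ_XJ^*)(D_\eps-\zeta)\psi=\psi$.
\end{proof}

\begin{corollary}\label{cor:class}
For every $0<\eps<\eps_0$, the cycle $(\HH,D_\eps)$ represents $[X]$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:product} we may take $\eps$ small. Then $D_\eps^0+tB_\eps$, $0\le t\le1$, is a homotopy from $D_\eps^0$ to $D_\eps$, by Lemma \ref{lem:model} and the Kato--Rellich theorem.

Next consider the Hilbert $C([0,1])$-module $\{\psi\in C([0,1],\HH):\psi(0)\in P\HH\}$, with the operators $D^0_{t\eps}$ for $t>0$ and $JD_XJ^*$ for $t=0$. Their resolvents are compact, have dense range in each fibre, and are norm continuous in $t$, including at $t=0$ by \eqref{eq:Q0}. They therefore define a self-adjoint regular operator with compact resolvent. Its commutator with $a\in C^\infty(X)$ is $c(\grad a)$. This is a homotopy from $D_X$ to $D^0_\eps$.
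\end{proof}

We now compute the first correction to $D_X$. With $A_\alpha=A_{e_\alpha}$, put
$$
\kappa=\frac1k\int_{|z|<1}|z|^2\Psi(z)^2\,dz,\qquad Ku=\sum_\alpha\Big(A_\alpha^2u+\tfrac12\big(R(u,e_\alpha)e_\alpha\big)^\top\Big).
$$
Then $K$ is a symmetric endomorphism of $TX$. Write $\Div K=(\nabla_{e_i}K)e_i$, and define a symmetric operator on $\Sigma_X$ by
\begin{equation}\label{eq:W}
\begin{split}
W={}&c_i\nabla^{\Sigma_X}_{Ke_i}+\tfrac12c(\Div K)+\tfrac18\sum_{i,j,l\text{ distinct}}\langle R(e_\alpha,A_\alpha e_i)e_j,e_l\rangle\,c_ic_jc_l\\
&+\tfrac14\big((\nabla_{e_\alpha}\Omega)(e_\alpha,e_i)+\Omega(e_\alpha,A_\alpha e_i)\big)c_i .
\end{split}
\end{equation}

\begin{lemma}\label{lem:compress}
As operators $H^1(\Sigma_X)\to L^2(\Sigma_X)$, we have $J^*B_\eps J=\kappa\eps^2W+\OO(\eps^3)$.
\end{lemma}
\begin{proof}
The operator $J^*D_\eps J=D_X+J^*B_\eps J$ is a symmetric first-order differential operator on $X$, with coefficients smooth in $(\eps,x)$. It is determined by the form $\re\langle D_\eps Js,Js\rangle$, which we compute from \eqref{eq:scaled}.

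Two observations remove most terms. First, $\re\langle c_\mu s,s\rangle=0$ pointwise. As $\Psi$ is real, this removes the terms in which a derivative falls on $\Psi$ or $\Lambda$. Second, $b(z)$ sends $\Sigma_X\otimes\bigwedge^0N$ to forms of positive degree, and so does any product of distinct $c_\mu$ that contains a normal index. Such terms also contribute nothing.

Now $\Gamma(E_\mu)$ is a real combination of products of two distinct generators, plus an imaginary scalar. So in $c_\mu\Gamma(E_\mu)$ only the products of three distinct tangential generators and the imaginary multiples of the $c_i$ survive. In particular, the first summand of \eqref{eq:Gamma} drops out. It follows that $J^*D_\eps J$ is the symmetric part of
\begin{equation}\label{eq:average}
\int_{|z|<1}\Big(c_i\nabla^{\Sigma_X}_{E_i^\top}+\tfrac14\sum_{i,j,l\text{ distinct}}\langle I_i(R)e_j,e_l\rangle c_ic_jc_l+\tfrac12I_i(\Omega)c_i\Big)\Big|_{v=\eps z}\Psi(z)^2\,dz .
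\end{equation}
Here, for $\mathsf R=R$ or $\Omega$, we have put $I_i(\mathsf R)=\int_0^1\tau_t^{-1}\mathsf R(\dot\gamma,\mathsf j_{E_i})\tau_t\,dt$.

By \eqref{eq:jacobi} and Lemma \ref{lem:fermi}, $\tau_t^{-1}\mathsf j_{E_i}(t)=e_i+(1-t)A_ve_i+\OO(|v|^2)$. Hence
$$
I_i(\mathsf R)=\mathsf R(v,e_i)+\tfrac12(\nabla_v\mathsf R)(v,e_i)+\tfrac12\mathsf R(v,A_ve_i)+\OO(|v|^3).
$$
By the first Bianchi identity, the antisymmetrization of $\langle(\nabla_vR)(v,e_i)e_j,e_l\rangle$ in $i,j,l$ vanishes. Since $\Psi$ is radial, $\int z_\alpha\Psi^2dz=0$ and $\int z_\alpha z_\beta\Psi^2dz=\kappa\delta_{\alpha\beta}$. By Lemma \ref{lem:fermi}, the average of $E_i^\top$ is then $e_i+\kappa\eps^2Ke_i+\OO(\eps^3)$.

Thus \eqref{eq:average} equals $D_X+\kappa\eps^2\big(W-\frac12c(\Div K)\big)+\OO(\eps^3)$, and the remainder estimate also holds for derivatives of the coefficients. The last two terms of \eqref{eq:W} are self-adjoint, and the symmetric part of $c_i\nabla_{Ke_i}$ is $c_i\nabla_{Ke_i}+\frac12c(\Div K)$. This proves the claim.
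\end{proof}

\begin{proposition}\label{prop:second}
In operator norm,
$$
J^*Q_\eps J=Q_X-\kappa\eps^2Q_XWQ_X+\OO(\eps^3).
$$
Let $\lambda$ be an eigenvalue of $D_X$, with eigenprojection $\Pi$ of rank $d$, and let $w_1\le\dots\le w_d$ be the eigenvalues of $\Pi W\Pi$ on the range of $\Pi$. For small $\eps$, the operator $D_\eps$ has exactly $d$ eigenvalues in a fixed small neighbourhood of $\lambda$, counted with multiplicity. In increasing order they are
$$
\lambda_p(\eps)=\lambda+\kappa\,w_p\,\eps^2+\OO(\eps^3),\qquad p=1,\dots,d .
$$
\end{proposition}
\begin{proof}
From \eqref{eq:neumann},
$$
J^*Q_\eps J=Q_X-Q_XJ^*B_\eps JQ_X+Q_XJ^*B_\eps Q_\eps^0B_\eps JQ_X+\OO(\eps^3).
$$
Insert \eqref{eq:Q0} in the third term. The part containing $JQ_XJ^*$ is $\OO(\eps^4)$ by Lemma \ref{lem:compress}. The other part is
$$
(B_\eps JQ_X^*)^*\;Q_\eps^0(1-P)\;(B_\eps JQ_X),
$$
a product of three operators of norm $\OO(\eps)$. Applying Lemma \ref{lem:compress} to the second term gives the first claim.

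Take for $\mathcal K$ a small circle around $\lambda$, and let $\Pi_\eps=-\frac1{2\pi i}\oint Q_\eps\,d\zeta$. By Proposition \ref{prop:resolvent}, $\Pi_\eps\to J\Pi J^*$ in norm, so $\Pi_\eps$ has rank $d$ for small $\eps$. Let $G_\eps$ be the restriction of $\Pi_\eps J$ to the range of $\Pi$. Compress the first claim by $\Pi$ and integrate it against $1$ and $\zeta-\lambda$. This gives
$$
G_\eps^*G_\eps=1+\OO(\eps^3),\qquad G_\eps^*(D_\eps-\lambda)G_\eps=\kappa\eps^2\,\Pi W\Pi+\OO(\eps^3).
$$
So $G_\eps(G_\eps^*G_\eps)^{-1/2}$ is a unitary onto the range of $\Pi_\eps$, and it conjugates $D_\eps-\lambda$ to $\kappa\eps^2\Pi W\Pi+\OO(\eps^3)$. The min-max principle finishes the proof.
\end{proof}

\begin{remark}
If $Y$ is flat and $\Omega=0$, only the first two terms of $W$ remain, and $K=A_H-\mathrm{Ric}_X$ by the Gauss equation. For the unit sphere $S^n\subset\R^{n+k}$ we get $K=1$ and $W=D_X$. Then $\lambda_p(\eps)=\lambda(1+\kappa\eps^2)+\OO(\eps^3)$, so the rate $\eps^2$ cannot be improved in general. For $k=1$ and the profile of \cite{SV2}, we have $\Psi(z)=\cos\frac{\pi z}2$ and $\kappa=\frac13-\frac2{\pi^2}$.
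\end{remark}

\section{From immersions to short maps}\label{sec:short}

In this section $X$ is closed, $Y$ is complete, both are spin$^c$, and their dimensions $n,m\ge1$ are unrelated. Let $\varphi:X\to Y$ be any smooth map. We use the classical factorization of $\varphi$ through its graph. The graph has codimension $m$, so the previous sections are needed in full generality.

A function $q\in C_0(Y)$ is central in $\fB$. Right multiplication by $q$ is therefore an adjointable operator on any Hilbert $\fB$-module, and we denote it by $q^{\mathrm r}$.

\begin{definition}\label{def:fact}
An \emph{asymptotic factorization of $D_X$ along $\varphi$} is a sequence of unbounded cycles $(\F_p,S_p)$ representing $\varphi_!\in KK(\fA,\fB)$, with metric connections $\nabla_p:\F_p^\infty\to\F_p^\infty\otimes_{C^\infty(Y)}\Omega^1(Y)$ on dense submodules $\F_p^\infty\subset\dom S_p$, such that:
\begin{enumerate}
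\item[(a)] $D_p=S_p\otimes1+1\otimes_{\nabla_p}D_Y$ is essentially self-adjoint on the algebraic tensor product of $\F_p^\infty$ and $\Gamma_c^\infty(\Sigma_Y)$, and represents $[X]$;
\item[(b)] $\|(D_p-i)^{-1}-J_p(D_X-i)^{-1}J_p^*\|\to0$ for some even $\fA$-linear isometries $J_p$;
\item[(c)] $\|q^{\mathrm r}-q\circ\varphi\|\to0$ as operators on $\F_p$, for every $q\in C_c^\infty(Y)$.
\end{enumerate}
\end{definition}

Condition (c) says that the cycles concentrate on the graph of $\varphi$. Without it, the definition would see only the homotopy class of $\varphi$.

Suppose first that $\|d\varphi\|<1$ everywhere. Then $g'=g_X-\varphi^*g_Y$ is a Riemannian metric. Let $X'=(X,g')$, with the spin$^c$ structure of $X$ and any compatible connection. The graph
$$
\imath:X\to Y'=X'\times Y,\qquad\imath(x)=(x,\varphi(x)),
$$
is an isometric embedding for the original metric $g_X$. We apply the previous sections to $\imath$, with $\Sigma_{Y'}=\Sigma_{X'}\otimes\Sigma_Y$. Take $\eps$ so small that $\ti$ embeds $N_{2\eps}$. Identify $N_\eps$ with its image $U\subset X'\times Y$, and let $U_y=\{x':(x',y)\in U\}$. These slices may be empty, and their topology may vary with $y$.

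Over $U$ we have the bundle of Hilbert $\Cl_m$-modules
$$
F'=\pi^*F\otimes_{\Cl_n\otimes\Cl_m}(\Sigma_{X'}\otimes\Cl_m),
$$
with its product connection. Let $\F$ be the completion of $\F^\infty=\Gamma_c^\infty(U,F')$ in
$$
\langle\xi,\eta\rangle(y)=\int_{U_y}\Lambda\,\xi^*\eta\,dx',
$$
with $\fA$ acting through $\pi$. The product structure of $Y'$ splits $L=L'+L''$, where $L'$ differentiates along $X'$ and $L''$ along $Y$. Here $L'$ is induced by the twisted Dirac operator of the slices on $F'$, conjugated by $\Lambda^{1/2}$. We write $L'$ for that operator as well. On $\F^\infty$ put
$$
S'=V_\eps+L',\qquad\nabla'_w=\nabla^{F'}_{(0,w)}+\tfrac12w(\log\Lambda)\quad(w\in TY).
$$

\begin{lemma}\label{lem:graph}
The closure of $S'$ makes $\F$ an unbounded cycle representing $\varphi_!$. The connection $\nabla'$ is metric, and $S'\otimes1+1\otimes_{\nabla'}D_Y$ is unitarily equivalent to the operator $D_\eps$ of the graph embedding.
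\end{lemma}
\begin{proof}
\emph{Regularity.} Formula \eqref{eq:anti} holds for $L'$ with derivatives taken along the slices, and the restriction of $dr$ to a slice has norm at most $1$. The function $\rho$ is proper on each $U_y$, and $L'$ is defined on a neighbourhood of $\overline{U_y}$. So Lemma \ref{lem:sa} applies on every slice, with $a$ and $C$ independent of $y$. Thus $S'$ is essentially self-adjoint on each $\Gamma_c^\infty(U_y,F')$.

The local-global principle \cite[Th\'eor\`eme 1.18]{Pie} states that a densely defined symmetric operator on a Hilbert module has self-adjoint regular closure if its localizations at all irreducible representations are essentially self-adjoint. For $S'$ these localizations are direct summands of the slice operators. Hence the closure of $S'$ is self-adjoint and regular.

\emph{Compactness.} Taking the supremum over $y$ in \eqref{eq:apriori} shows that $\rho(S'+i)^{-1}$ is bounded. So $(S'+i)^{-1}$ is a norm limit of operators $\chi(S'+i)^{-1}$ with $\chi\in C_c^\infty(U)$, and it suffices to show that these are compact. By a partition of unity and Lemma \ref{lem:F}, we may assume that $\chi$ is supported in an open set where $F'\cong\Sigma_{X'}\otimes\Cl_m$ as Clifford modules. Let $\chi'$ be a cutoff supported in the same set with $\chi'\chi=\chi$.

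Put $\F_0=L^2(\Sigma_{X'})\otimes\fB$, and regard $\chi:\F\to\F_0$ and $\chi':\F_0\to\F$ as adjointable operators. The difference $Z=D_{X'}\chi-\chi S'$ is a compactly supported bundle map, and
$$
\chi(S'+i)^{-1}=\chi'(D_{X'}+i)^{-1}\big(\chi+Z(S'+i)^{-1}\big).
$$
The operator $\chi'(D_{X'}+i)^{-1}$ is compact, which proves the claim. Commutators of $S'$ with $C^\infty(X)$ are bounded bundle maps. So $(\F,S')$ is an unbounded cycle.

\emph{The class.} The cycle $(\F_0,D_{X'}\otimes1)$ represents $\mathrm{pr}_!$ for the projection $\mathrm{pr}:Y'\to Y$, and $\F=\E\otimes\F_0$. Kucerovsky's condition (1) holds for $\xi\in\E^\infty$ as before. Condition (2) follows from the boundedness of $\rho(S'+i)^{-1}$. Condition (3) follows from the pointwise inequality $2V_\eps^2+L'V_\eps+V_\eps L'\ge-C$. So $(\F,S')$ represents $\imath_!\otimes\mathrm{pr}_!$, which is $\varphi_!$ by functoriality \cite{CS}.

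\emph{The product.} The measure $dx'$ does not depend on $y$, so differentiation under the integral shows that $\nabla'$ is metric. As in Lemma \ref{lem:product}, $\F\otimes_\fB L^2(\Sigma_Y)\cong L^2(N_\eps,\pi^*M)$, and the algebraic tensor product corresponds to $\Gamma_c^\infty$. By \eqref{eq:lift}, $1\otimes_{\nabla'}D_Y$ becomes $L''$. The product is therefore $V_\eps+L'+L''=V_\eps+L$.
\end{proof}

In particular, Propositions \ref{prop:resolvent} and \ref{prop:second} apply to every map with $\|d\varphi\|<1$.

\begin{proposition}\label{prop:short}
There is an asymptotic factorization of $D_X$ along a smooth map $\varphi:X\to Y$ if and only if $\|d\varphi_x\|\le1$ for all $x\in X$.
\end{proposition}
\begin{proof}
Suppose that $\|d\varphi\|<1$, and take the cycles of Lemma \ref{lem:graph} with $\eps\to0$. Conditions (a) and (b) follow from Propositions \ref{prop:product} and \ref{prop:resolvent} and Corollary \ref{cor:class}. If $(x',y)=\ti(v)$ with $v\in N_x$ and $|v|<\eps$, then $y$ is within distance $\eps$ of $\varphi(x)$. Hence $\|q^{\mathrm r}-q\circ\varphi\|\le\eps\|dq\|_\infty$, which gives (c).

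If only $\|d\varphi\|\le1$, replace $g_X$ by $t^2g_X$ with $t>1$. This makes the inequality strict, leaves $\varphi_!$ and $[X]$ unchanged, and replaces $D_X$ by $t^{-1}D_X$. By functional calculus,
$$
\|(t^{-1}D_X-i)^{-1}-(D_X-i)^{-1}\|\le t-1 .
$$
Take $t=1+1/p$, and then choose $\eps<1/p$ so small that the error in Proposition \ref{prop:resolvent} at $\zeta=i$ is less than $1/p$. The resulting sequence satisfies (a), (b) and (c).

Conversely, suppose that an asymptotic factorization exists, and let $q\in C_c^\infty(Y)$ be real. The operator $q^{\mathrm r}$ commutes with $S_p$. By \eqref{eq:lift},
$$
[D_p,q^{\mathrm r}](\xi\otimes\sigma)=(-1)^{|\xi|}\xi\otimes c(dq)\sigma .
$$
This operator is skew-symmetric with square $-(|dq|^2)^{\mathrm r}$, so its norm is at most $\|dq\|_\infty$. Put $Q_p=(D_p-i)^{-1}$ and $Q_X=(D_X-i)^{-1}$. For $s,s'\in L^2(\Sigma_X)$ we obtain
$$
|\langle[Q_p,q^{\mathrm r}]J_ps,J_ps'\rangle|\le\|dq\|_\infty\,\|Q_pJ_ps\|\,\|Q_p^*J_ps'\| .
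$$
By (b), (c) and the $\fA$-linearity of $J_p$, we may pass to the limit:
$$
|\langle c(d(q\circ\varphi))Q_Xs,Q_X^*s'\rangle|=|\langle[Q_X,q\circ\varphi]s,s'\rangle|\le\|dq\|_\infty\,\|Q_Xs\|\,\|Q_X^*s'\| .
$$
The operators $Q_X$ and $Q_X^*$ have dense range, so $\|d(q\circ\varphi)\|_\infty\le\|dq\|_\infty$. Every unit covector at $\varphi(x)$ is the differential of some $q$ with $\|dq\|_\infty$ arbitrarily close to $1$. Hence $\|d\varphi_x\|\le1$.
\end{proof}

\section{Summary and Outlook}

We have represented the shriek class of a Riemannian immersion of any codimension by unbounded cycles with connection. Their products with $D_Y$ represent $[X]$ and converge to $D_X$ in the norm resolvent sense. The extrinsic geometry appears in three places: the curvature operator contains $|H|^2$ and the normal curvature, the term of order $\eps$ in the product determines $\II$, and the term of order $\eps^2$ in the spectrum is governed by $W$. Applied to graphs, the construction shows that the smooth maps along which $D_X$ factorizes asymptotically are exactly the short ones.

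Some questions remain. For a general map with $\max\|d\varphi\|=1$, our diagonal argument gives no rate of convergence, although immersions have rate $\eps$. Short maps are closed under composition, and we do not know whether the iterated product of our cycles for two maps is an asymptotic factorization along the composite. Finally, the profiles with $\limsup|f'|/f^2=2$ are not covered, because the estimate \eqref{eq:apriori} that identifies the domain degenerates there.

\begin{thebibliography}{99}

\bibitem{Bar} C. B\"ar, \emph{Extrinsic bounds for eigenvalues of the Dirac operator}, Ann. Global Anal. Geom. 16 (1998), 573--596.

\bibitem{BL} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen metrics}, Publ. Math. IH\'ES 74 (1991).

\bibitem{BZ} J.-M. Bismut and W. Zhang, \emph{Real embeddings and eta invariants}, Math. Ann. 295 (1993), 661--684.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

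\bibitem{Gray} A. Gray, \emph{Tubes}, 2nd ed., Birkh\"auser, 2004.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem{KL} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. 248 (2013), 495--530.

\bibitem{KS} J. Kaad and W. D. van Suijlekom, \emph{Riemannian submersions and factorization of Dirac operators}, J. Noncommut. Geom. 12 (2018), 1133--1159.

\bibitem{Ker} N. Kerraoui, \emph{Spectrum of the Dirac operator in shrinking tubes}, arXiv:2303.05814.

\bibitem{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997), 17--34.

\bibitem{Mar} M. Maridakis, \emph{A localization theorem for Dirac operators}, arXiv:2110.11654.

\bibitem{Mes} B. Mesland, \emph{Unbounded bivariant $K$-theory and correspondences in noncommutative geometry}, J. Reine Angew. Math. 691 (2014), 101--172.

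\bibitem{MRS} B. Mesland, A. Rennie and W. D. van Suijlekom, \emph{Curvature of differentiable Hilbert modules and Kasparov modules}, Adv. Math. 402 (2022).

\bibitem{NNO} G. Nenciu, I. Nenciu and R. Obermeyer, \emph{Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\R^d$}, arXiv:2010.09816.

\bibitem{Pie} F. Pierrot, \emph{Op\'erateurs r\'eguliers dans les $C^*$-modules et structure des $C^*$-alg\`ebres de groupes de Lie semisimples complexes simplement connexes}, J. Lie Theory 16 (2006), 651--689.

\bibitem{SV1} W. D. van Suijlekom and L. S. Verhoeven, \emph{Immersions and the unbounded Kasparov product: embedding spheres into Euclidean space}, J. Noncommut. Geom. 16 (2022), 489--511.

\bibitem{SV2} W. D. van Suijlekom and L. S. Verhoeven, \emph{Riemannian embeddings in codimension one as unbounded $KK$-cycles}, Ann. $K$-Theory 8 (2023), 645--668; arXiv:2212.08053.

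\bibitem{Wit} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}

\end{document}
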